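\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bef}{\bm{f}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\lmax}{\lambda_{\max}}
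\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Invariant domains and the optimal CFL condition\\ for first-order
continuous finite element approximation\\ of hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal time step restriction for the first-order finite
element method of Guermond and Popov for general hyperbolic systems. The
method is known to preserve convex invariant sets and to satisfy every
discrete entropy inequality at Courant number $\frac12$. We prove, without
changing the method, that both properties hold at Courant number $1$ on any
mesh and in any space dimension, the wave speed being measured over the
invariant set. More precisely, the factor $2$ in the local CFL condition can
be replaced by $2\kappa/(1+\kappa)$, where $\kappa\ge1$ compares the wave
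speeds in a local invariant set with those defining the viscosity. This
constant is optimal for every $\kappa$ and on every mesh. Courant number $1$
is also obtained for the Godunov and HLL fluxes. For the Euler equations we
give an explicit time step that guarantees the minimum principle on the
specific entropy and is asymptotically twice the known one in smooth regions.
\end{abstract}

\section{Introduction}\label{Sec:intro}
This paper is concerned with the size of the time step in the explicit,
first-order, continuous finite element method introduced by Guermond and
Popov \cite{GP} for the hyperbolic system
\begin{equation}\label{system}
\partial_t\bu+\nabla{\cdot}\bef(\bu)=0,\qquad \bu(\cdot,0)=\bu_0 .
\end{equation}
Here $\bu$ takes values in $\Real^m$ and $\bef$ in $\Real^{m\times d}$. We
write $\bef(\bu)\bn\in\Real^m$ for the flux in the direction $\bn$ and
$\|\cdot\|$ for the Euclidean norm. The computational domain $D$ is either a
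torus or a polyhedron so large that the discrete solution remains constant
near its boundary.

The method, recalled in \S\ref{Sec:scheme}, involves lumped masses $m_i$,
vectors $\bc_{ij}=\|\bc_{ij}\|\bn_{ij}$, and viscosities
$d_{ij}=\lambda_{ij}\|\bc_{ij}\|$, where $\lambda_{ij}$ is the maximum wave
speed in the Riemann problem between the nodes $i$ and $j$. It preserves every
convex invariant set $A$, and satisfies a discrete inequality for every
entropy, if the time step $\tau$ is such that
\begin{equation}\label{old_CFL}
2\tau\sum_{j\ne i}d_{ij}\le m_i .
\end{equation}
On a uniform one-dimensional mesh this is Courant number $\frac12$. Theorem~4.1
of \cite{GP} enforces \eqref{old_CFL} by bounding $\lambda_{ij}$ by the largest
wave speed $\lmax(A)$ in $A$.

Our main results are Theorems~\ref{Thm:invariant}, \ref{Thm:entropy}
and~\ref{Thm:optimal}. The first two imply that the same method has the same
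two properties under either of the conditions
\begin{equation}\label{new_CFL}
\tau\,\lmax(A)\sum_{j\ne i}\|\bc_{ij}\|\le m_i
\qquad\text{or}\qquad
\frac{2\kappa}{1+\kappa}\,\tau\sum_{j\ne i}d_{ij}\le m_i .
\end{equation}
The first condition doubles the time step of \cite[Thm.~4.1]{GP}. In the
second, $\kappa\in[1,\infty]$ bounds the ratio of the wave speeds near the
stencil to the speeds $\lambda_{ij}$. This condition is \eqref{old_CFL} for
$\kappa=\infty$, is strictly weaker otherwise, and $\kappa$ is close to $1$
where the solution is smooth and the wave speeds do not vanish.
Theorem~\ref{Thm:optimal} shows that $2\kappa/(1+\kappa)$ cannot be lowered,
whatever $\kappa$ and the mesh. In particular, the natural conjecture that the
factor $2$ can simply be erased from \eqref{old_CFL} is false.

The restriction to Courant number $\frac12$ comes from writing the update as a
convex combination of averages of Riemann solutions, as in
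\cite{HLL,Tadmor84,PS}. It persists in the later developments of the method;
see \cite{GPT} and \cite[Thm.~2.4]{GMPST}. Courant number $1$ is known in
several special situations. These include scalar equations \cite{CM,MP}, the
one-dimensional Lax--Friedrichs scheme with constant viscosity
\cite{Hoff,KRP}, and schemes based on a fixed splitting of the flux, for which
Frid \cite{Frid} studies invariant regions and Bouchut \cite{Bouchut} proves
entropy inequalities under a sharp CFL condition. A viscosity depending on
both states of an edge does not give such a splitting. For local viscosities,
Courant number $1$ is known when the states $\bu\pm\bef(\bu)\bn/\lambda$ belong
to the invariant set, which gives positivity of density and pressure in gas
dynamics \cite{ZS}. The recent survey \cite[Examples~3.3--3.4]{WZS} compares
this argument with the averaging one and points out that it does not yield the
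minimum entropy principle. We know of no earlier result beyond \eqref{old_CFL}
for general systems with local viscosity, and of no optimality result
of the type of Theorem~\ref{Thm:optimal}.

We borrow two devices. The first is to test membership in $A$ with supporting
hyperplanes, as in \cite{Frid,WS}. The second is to test the entropy
inequality with the relative entropy \cite{Dafermos}, in the spirit of
\cite{Bouchut}. The new ingredient is Lemma~\ref{Lem:fan}, which estimates the
numerical flux at the point of the Riemann fan where the test function is
smallest. Our invariant sets are closed and contain the Riemann solutions
themselves, as in \cite{Hoff} and \cite[\S3.2]{WZS}, whereas \cite{GP} only
asks that they contain their averages. Remarks~\ref{Rem:average}
and~\ref{Rem:needed} show that containing the solutions is necessary for the
method to converge, and that averages alone do not suffice for
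\eqref{new_CFL}.

The paper is organized as follows. Section~\ref{Sec:prelim} contains the
assumptions and the estimate on the Riemann fan. The method and the positivity
argument are presented in Section~\ref{Sec:method}. The main results are
proved in Section~\ref{Sec:stability}. They are applied to the $p$-system and
the Euler equations in Section~\ref{Sec:illustrations}.

\section{Preliminaries}\label{Sec:prelim}
This section fixes the terminology and establishes the two inequalities on
which the analysis rests.

\subsection{Riemann problem}
As in \cite{GP}, we assume that there is an admissible set
$\calA\subset\Real^m$ such that, for all $\bu_L,\bu_R\in\calA$ and every unit
vector $\bn$, the Riemann problem
\begin{equation}\label{Riemann}
\partial_t\bu+\partial_x(\bef(\bu)\bn)=0,\qquad
\bu(x,0)=\begin{cases}\bu_L&\text{if }x<0,\\ \bu_R&\text{if }x>0,\end{cases}
\end{equation}
has a distinguished self-similar weak solution $\bw(\xi)$, $\xi=x/t$, with
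$\bw$ and $\bef(\bw)$ locally integrable. We also assume that there is a
finite speed $\lmax=\lmax(\bn,\bu_L,\bu_R)\ge0$ such that $\bw=\bu_L$ for
$\xi<-\lmax$ and $\bw=\bu_R$ for $\xi>\lmax$.

A \emph{pair} $(\phi,\bg)$ consists of a scalar function and an
$\Real^d$-valued function of the state. We say that it is \emph{dissipative
along} $\bw$ if $\phi(\bw)$ and $\bg(\bw)$ are locally integrable and
\begin{equation}\label{dissipative}
\frac{\mathrm d}{\mathrm d\xi}\big(\bg(\bw){\cdot}\bn-\xi\phi(\bw)\big)
+\phi(\bw)\le0
\end{equation}
in the sense of distributions. This is the self-similar form of
$\partial_t\phi(\bu)+\partial_x(\bg(\bu){\cdot}\bn)\le0$. The \emph{affine
pairs} $(\bm\zeta{\cdot}\bu+\alpha,\ \bef(\bu)^{\mathsf T}\bm\zeta+\bm\alpha')$,
with $\bm\zeta\in\Real^m$, $\alpha\in\Real$, $\bm\alpha'\in\Real^d$, satisfy
\eqref{dissipative} with equality. We abbreviate $\phi_Z:=\phi(\bu_Z)$ and
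$g_Z:=\bg(\bu_Z){\cdot}\bn$ for $Z\in\{L,R\}$.

\begin{lemma}\label{Lem:fan}
Let $a,b\ge0$ be such that $\bw=\bu_L$ for $\xi<-a$ and $\bw=\bu_R$ for
$\xi>b$. Let $(\phi,\bg)$ be dissipative along $\bw$ with $\phi(\bw)\ge0$.
Set $r:=\essinf\phi(\bw)$, so that $0\le r\le\phi_L$. Then
\begin{equation}\label{fan1}
g_R-b\phi_R\le g_L+a\phi_L-(a+b)r .
\end{equation}
If in addition $\bg(\bw){\cdot}\bn\le\Lambda\phi(\bw)$ a.e.\ for some
$\Lambda\in\Real$, then
\begin{equation}\label{fan2}
g_R-b\phi_R\le(\Lambda-b)r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(\xi):=\bg(\bw(\xi)){\cdot}\bn-\xi(\phi(\bw(\xi))-r)$. By
\eqref{dissipative}, $\Phi'\le r-\phi(\bw)\le0$, so $\Phi$ is nonincreasing
outside a null set. Its limit as $\xi\downarrow b$ is $g_R-b(\phi_R-r)$, whence
\begin{equation}\label{fan3}
g_R-b(\phi_R-r)\le\Phi(\xi)\qquad\text{for a.e. }\xi<b .
\end{equation}
Letting $\xi\uparrow-a$ gives \eqref{fan1}.

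If $\phi_R=r$, then \eqref{fan2} is the assumption $g_R\le\Lambda\phi_R$.
Otherwise there is a sequence $\xi_k\in(-a-1,b)$, avoiding the exceptional
null sets, such that $\phi_k:=\phi(\bw(\xi_k))\to r$. Then
$\Phi(\xi_k)\le\Lambda\phi_k-\xi_k(\phi_k-r)\to\Lambda r$, and \eqref{fan2}
follows from \eqref{fan3}.
\end{proof}

\subsection{Invariant sets and domains}
\begin{definition}[Invariant set]\label{Def:invariant}
A closed convex set $A\subset\calA$ is \emph{invariant} if every Riemann
solution with data in $A$ takes its values in $A$. It is an \emph{invariant
domain} for a scheme if one time step maps approximations with values in $A$
to approximations with values in $A$.
\end{definition}

We define
\[
\lmax(A,\bn):=\sup_{\bu_L,\bu_R\in A}\max_\pm\lmax(\pm\bn,\bu_L,\bu_R),
\qquad \lmax(A):=\sup_{\|\bn\|=1}\lmax(A,\bn).
\]
An \emph{entropy pair on} $A$ is a pair $(\eta,\bq)$ that is dissipative along
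every Riemann solution with data in $A$, with $\eta$ convex on an open convex
set containing $A$. No smoothness is required, and affine pairs are entropy
pairs.

\begin{lemma}\label{Lem:speed}
Let $A$ be invariant and let $(\phi,\bg)$ be an entropy pair on $A$. Assume
that $\phi\ge0$ on $A$ and that $\phi(\V)=0$, $\bg(\V)=0$ for some $\V\in A$.
Then, for every unit vector $\bn$,
\[
\bg(\W){\cdot}\bn\le\lmax(\bn,\V,\W)\,\phi(\W)\qquad\forall\,\W\in A .
\]
\end{lemma}

\begin{proof}
Apply \eqref{fan1} to the Riemann problem with data $(\V,\W)$, taking
$a=b=\lmax(\bn,\V,\W)$.
\end{proof}

\begin{remark}[Averages]\label{Rem:average}
In \cite{GP} a set is called invariant when it contains the averages of the
Riemann solutions over their fans. Let $A$ be closed, convex, and invariant in
that sense, with $\lmax(A)<\infty$. By \cite[Thm.~4.1]{GP}, the approximations
of \eqref{Riemann} computed under \eqref{old_CFL} take values in $A$, and so do
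their weak limits. The two notions therefore coincide unless the method fails
to converge, even weakly, to some Riemann solution. The sets used in \cite{GP}
for scalar equations, the $p$-system and the Euler equations all contain the
Riemann solutions (see \S\ref{Sec:illustrations} regarding vacuum).
\end{remark}

\section{First order method}\label{Sec:method}
We now recall the method of \cite{GP} and derive the inequality that takes the
place of the convex combination argument.

\subsection{The finite element space}
Let $\{\varphi_i\}$ be the global shape functions of a continuous finite
element space on a matching mesh of $D$. We assume that $\varphi_i\ge0$ and
$\sum_i\varphi_i=1$, as is the case for $\mathbb P_1$ and $\mathbb Q_1$
elements. Then $\bu_h=\sum_i\U_i\varphi_i$ takes values in a convex set as soon
as all the $\U_i$ belong to it. Set
\[
m_i:=\int_D\varphi_i\diff x,\qquad
\bc_{ij}:=\int_D\varphi_i\nabla\varphi_j\diff x,\qquad
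\calI(i):=\{j\ne i\mid\bc_{ij}\ne0\},
\]
and $\bn_{ij}:=\bc_{ij}/\|\bc_{ij}\|$ for $j\in\calI(i)$. In view of the
boundary conditions, only interior nodes need to be considered. For these,
integration by parts gives $\bc_{ij}=-\bc_{ji}$ and $\bc_{ii}=0$, so that
\begin{equation}\label{sum_c}
\sum_{j\in\calI(i)}\bc_{ij}=0 .
\end{equation}
All sums and maxima over $j$ are henceforth taken over $\calI(i)$. Our local
results use only \eqref{sum_c} and $m_i>0$. They thus apply also to the finite
volume and discontinuous Galerkin versions of the method \cite{GPT}.

\subsection{The scheme}\label{Sec:scheme}
Given $\bu_h^n=\sum_i\U_i^n\varphi_i$, the update is defined by
\begin{equation}\label{scheme}
m_i\frac{\U_i^{n+1}-\U_i^n}{\tau}
+\sum_j\big(\bef(\U_j^n)\bc_{ij}-d_{ij}(\U_j^n-\U_i^n)\big)=0,
\qquad d_{ij}:=\lambda_{ij}\|\bc_{ij}\| .
\end{equation}
The choice made in \cite{GP} is
\begin{equation}\label{GP_speed}
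\lambda_{ij}:=\max\big(\lmax(\bn_{ij},\U_i^n,\U_j^n),\,
\lmax(\bn_{ji},\U_j^n,\U_i^n)\big).
\end{equation}
Unless stated otherwise, we allow any upper bound on this quantity. We denote
by $\bw_{ij}$ the solution of \eqref{Riemann} with direction $\bn_{ij}$ and
data $(\U_i^n,\U_j^n)$, and by $\calR_{ij}$ the set of its values.

\subsection{The positivity argument}
Let us apply the scheme to a pair $(\phi,\bg)$, that is, let us set
\begin{equation}\label{def_S}
\calS_i(\phi,\bg):=\phi(\U_i^n)-\frac{\tau}{m_i}\sum_j
\Big(\bg(\U_j^n){\cdot}\bc_{ij}-d_{ij}\big(\phi(\U_j^n)-\phi(\U_i^n)\big)\Big).
\end{equation}
The map $\calS_i$ is linear, and \eqref{sum_c}--\eqref{scheme} imply that
\begin{equation}\label{S_affine}
\calS_i(\phi,\bg)=\phi(\U_i^{n+1})\qquad\text{for every affine pair.}
\end{equation}
Given numbers $\Lambda_{ij}\in[0,\infty]$, our general CFL condition is
\begin{equation}\label{CFL}
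\tau\sum_j\|\bc_{ij}\|\max\big(\beta\lambda_{ij},\,(2-\beta)\Lambda_{ij}\big)
\le m_i\qquad\text{for some }\beta\in[1,2],
\end{equation}
with the convention $0\cdot\infty=0$. The choice $\beta=2$ gives
\eqref{old_CFL}.

\begin{lemma}\label{Lem:node}
Assume \eqref{CFL}. Let $(\phi,\bg)$ be such that, for all $j\in\calI(i)$, it
is dissipative along $\bw_{ij}$, $\phi\ge0$ on $\calR_{ij}$, and, if
$\Lambda_{ij}<\infty$, $\bg{\cdot}\bn_{ij}\le\Lambda_{ij}\phi$ on $\calR_{ij}$.
Then $\calS_i(\phi,\bg)\ge0$.
\end{lemma}

\begin{proof}
Fix $j$ and write $\lambda=\lambda_{ij}$, $\Lambda=\Lambda_{ij}$. We apply
Lemma~\ref{Lem:fan} to $\bw_{ij}$ with $a=b=\lambda$. Multiply \eqref{fan1} by
$\beta-1$ and \eqref{fan2} by $2-\beta$, and add. (If $\Lambda=\infty$, then
$\beta=2$ and \eqref{fan2} is not used.) Adding $\lambda\phi_L$ to both sides
of the result, we obtain
\[
g_R-\lambda(\phi_R-\phi_L)\le(\beta-1)g_L+\beta\lambda\phi_L
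+\big((2-\beta)\Lambda-\beta\lambda\big)r .
\]
Since $0\le r\le\phi_L$, the right-hand side is at most
$(\beta-1)g_L+\max(\beta\lambda,(2-\beta)\Lambda)\phi_L$. Now multiply by
$\|\bc_{ij}\|$ and sum over $j$. The terms
$(\beta-1)\bg(\U_i^n){\cdot}\bc_{ij}$ cancel by \eqref{sum_c}, and therefore
\[
\calS_i(\phi,\bg)\ge\phi(\U_i^n)\Big(1-\frac{\tau}{m_i}\sum_j\|\bc_{ij}\|
\max\big(\beta\lambda_{ij},(2-\beta)\Lambda_{ij}\big)\Big)\ge0 . \qedhere
\]
\end{proof}

\section{Stability analysis}\label{Sec:stability}
We prove in this section that \eqref{CFL} implies invariance and the entropy
inequalities, and then that the resulting constants are optimal.

\subsection{Invariant domain property}
The first theorem is local and does not require $\lmax(A)$ to be finite.

\begin{theorem}\label{Thm:invariant}
Let $A$ be an invariant set containing $\U_i^n$ and $\U_j^n$ for all
$j\in\calI(i)$. Let $\Lambda_{ij}\in[0,\infty]$ be such that
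\begin{equation}\label{def_Lambda}
\begin{gathered}
\lmax(\bn_{ij},\V,\W)\le\Lambda_{ij}\quad\text{for all }\W\in\calR_{ij}\\
\text{and all }\V\in A\text{ with }\|\V-\U_i^n\|\le\|\U_i^{n+1}-\U_i^n\| ;
\end{gathered}
\end{equation}
for instance, $\Lambda_{ij}=\lmax(A,\bn_{ij})$. If \eqref{CFL} holds, then
$\U_i^{n+1}\in A$.
\end{theorem}

\begin{proof}
Let $\V$ be the Euclidean projection of $\U_i^{n+1}$ onto $A$ and let
$\bm\nu:=\V-\U_i^{n+1}$. The projection is nonexpansive and fixes $\U_i^n$, so
$\|\V-\U_i^n\|\le\|\U_i^{n+1}-\U_i^n\|$. Consider the affine pair
\[
\phi(\bu):=\bm\nu{\cdot}(\bu-\V),\qquad
\bg(\bu):=(\bef(\bu)-\bef(\V))^{\mathsf T}\bm\nu .
\]
It vanishes at $\V$, and $\phi\ge0$ on $A$ by the characterization of the
projection. As $\calR_{ij}\subset A$, Lemma~\ref{Lem:speed} and
\eqref{def_Lambda} give $\bg{\cdot}\bn_{ij}\le\Lambda_{ij}\phi$ on $\calR_{ij}$
whenever $\Lambda_{ij}<\infty$. Lemma~\ref{Lem:node} and \eqref{S_affine} now
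yield
\[
0\le\calS_i(\phi,\bg)=\phi(\U_i^{n+1})=-\|\bm\nu\|^2 .
\]
Hence $\U_i^{n+1}=\V\in A$.
\end{proof}

\subsection{Discrete entropy inequality}
The entropy inequality of \cite[\S4.2]{GP} holds under the same condition and
with the same numerical entropy flux.

\begin{theorem}\label{Thm:entropy}
Under the assumptions of Theorem~\ref{Thm:invariant}, every entropy pair
$(\eta,\bq)$ on $A$ satisfies
\begin{equation}\label{entropy_ineq}
\frac{m_i}{\tau}\big(\eta(\U_i^{n+1})-\eta(\U_i^n)\big)
+\sum_j\Big(\bq(\U_j^n){\cdot}\bc_{ij}
-d_{ij}\big(\eta(\U_j^n)-\eta(\U_i^n)\big)\Big)\le0 .
\end{equation}
\end{theorem}

\begin{proof}
The claim is that $\eta(\U_i^{n+1})\le\calS_i(\eta,\bq)$. By
Theorem~\ref{Thm:invariant}, $\V:=\U_i^{n+1}$ is in $A$. Let $\bm\zeta$ be a
subgradient of $\eta$ at $\V$, and define
\[
\phi(\bu):=\eta(\bu)-\eta(\V)-\bm\zeta{\cdot}(\bu-\V),\qquad
\bg(\bu):=\bq(\bu)-\bq(\V)-(\bef(\bu)-\bef(\V))^{\mathsf T}\bm\zeta .
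\]
This is an entropy pair on $A$ that vanishes at $\V$, and $\phi\ge0$.
Lemmas~\ref{Lem:speed} and~\ref{Lem:node} apply as in the previous proof and
give $\calS_i(\phi,\bg)\ge0$. Since $(\phi,\bg)$ differs from $(\eta,\bq)$ by
an affine pair, \eqref{S_affine} shows that
$\calS_i(\phi,\bg)=\calS_i(\eta,\bq)-\eta(\V)$.
\end{proof}

We now specialize the parameter $\beta$.

\begin{corollary}\label{Cor:CFL}
Let $A$ be an invariant set containing $\U_i^n$ and $\U_j^n$ for all
$j\in\calI(i)$. Then $\U_i^{n+1}\in A$, and \eqref{entropy_ineq} holds for
every entropy pair on $A$, in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\lambda_{ij}$ is given by \eqref{GP_speed} and
$\tau\sum_j\lmax(A,\bn_{ij})\|\bc_{ij}\|\le m_i$.
\item[\rm(ii)] The numbers $\Lambda_{ij}=\kappa\lambda_{ij}$ satisfy
\eqref{def_Lambda} for some $\kappa\in[1,\infty)$, and
$\frac{2\kappa}{1+\kappa}\tau\sum_jd_{ij}\le m_i$.
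\end{enumerate}
In particular, with the choice \eqref{GP_speed}, $A$ is an invariant domain for
the scheme, and \eqref{entropy_ineq} holds at every node, if
\begin{equation}\label{global_CFL}
\tau\,\lmax(A)\le h_*:=\min_i\frac{m_i}{\sum_j\|\bc_{ij}\|} .
\end{equation}
\end{corollary}

\begin{proof}
For (i), take $\beta=1$ and $\Lambda_{ij}=\lmax(A,\bn_{ij})\ge\lambda_{ij}$.
For (ii), take $\beta=2\kappa/(1+\kappa)$, so that $(2-\beta)\kappa=\beta$. The
last statement follows from (i).
\end{proof}

\begin{remark}[Comparison]
Theorem~4.1 of \cite{GP} assumes $2\tau\lmax(A)\le h'$, where, in the notation
of that paper, $h'=\underline h\,\mu_{\min}\vartheta_{\min}/\mu_{\max}$. Its
proof shows that $h'\le h_*$. Thus \eqref{global_CFL} allows at least twice
that time step. On a uniform one-dimensional mesh $h'=h_*=h$, and
\eqref{global_CFL} is Courant number $1$.
\end{remark}

\begin{remark}[Locality]\label{Rem:local}
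We have $\U_i^{n+1}-\U_i^n=\frac{2\tau}{m_i}\sum_jd_{ij}
(\overline\U_{ij}-\U_i^n)$, where $\overline\U_{ij}$ is the average of
$\bw_{ij}$ over $(-\lambda_{ij},\lambda_{ij})$. Moreover, \eqref{CFL} implies
$\tau\sum_jd_{ij}\le m_i$. The radius in \eqref{def_Lambda} can therefore be
replaced by $2\max_j\operatorname{diam}\calR_{ij}$, which does not depend on
$\tau$. If these diameters are at most $\epsilon$, and $\lmax$ is positive and
Lipschitz continuous near $(\U_i^n,\U_i^n)$, then one can take
$\kappa=1+O(\epsilon)$.
\end{remark}

\subsection{Optimality}
We first observe that no system and no choice of viscosity allow one to go
beyond $\tau\sum_jd_{ij}=m_i$.

\begin{proposition}\label{Prop:necessary}
Let $A$ be closed and convex, $\V\in\partial A$, and
$\W\in\operatorname{int}A$. Let $\U_i^n=\W$ and $\U_j^n=\V$ for all
$j\in\calI(i)$. Then $\U_i^{n+1}\in A$ if and only if
$\tau\sum_jd_{ij}\le m_i$.
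\end{proposition}

\begin{proof}
By \eqref{sum_c}, $\U_i^{n+1}=\W+\theta(\V-\W)$ with
$\theta=\tau\sum_jd_{ij}/m_i$. The ray from $\W$ through $\V$ leaves $A$ at
$\V$.
\end{proof}

The next theorem shows that the constant in Corollary~\ref{Cor:CFL}(ii) is
optimal over the whole range of $\kappa$. The case $\kappa=1$ shows that
(i) is optimal as well.

\begin{theorem}\label{Thm:optimal}
Let $d\ge1$ and $\kappa\in[1,\infty)$. There are a hyperbolic system with
smooth flux, an invariant set $A$ with $\lmax(A)=\kappa$, and an entropy pair
on $A$ with the following property. For every mesh, every interior node $i$,
and every $K\in(0,\frac{2\kappa}{1+\kappa})$, there are data in $A$ such that
the speeds \eqref{GP_speed} are independent of $j\in\calI(i)$ and satisfy
$\lmax(A)\le\kappa\lambda_{ij}$, while for the time step defined by
\[
K\tau\sum_jd_{ij}=m_i
\]
we have $\U_i^{n+1}\notin A$ and \eqref{entropy_ineq} fails.
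\end{theorem}

\begin{proof}
\emph{Step 1: the system.} Let $c>0$, $p$ and $e$ be functions on $\Real$ with
\[
c(v)^2=\frac{\kappa^2+1}{2}-\frac{\kappa^2-1}{2}\tanh v,\qquad
p'=-c^2,\qquad e'=-p .
\]
For $\bu=(v,\by,E)\in\calA:=\Real\times\Real^d\times\Real$, consider
\[
\partial_tv-\nabla{\cdot}\by=0,\qquad
\partial_t\by+\nabla p(v)=0,\qquad
\partial_tE+\nabla{\cdot}(p(v)\by)=0 .
\]
Set $\eta:=\frac12\|\by\|^2+e(v)$, $\bq:=p(v)\by$, and $A:=\{E\ge\eta\}$. The
function $\eta$ is convex, so $A$ is closed and convex. Smooth solutions
satisfy $\partial_t(E-\eta)=0$, and the system is hyperbolic with eigenvalues
$\pm c(v)$ and $0$.

In the Riemann problem, $(v,\by{\cdot}\bn)$ solves the $p$-system with
$p'<0<p''$. (If $\kappa=1$, the $p$-system is linear and the shocks below are
contact discontinuities.) Since $c\ge1$, no vacuum can form. The classical
solution \cite[Chap.~17]{Smoller} consists of a left-going and a right-going
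wave, each a shock or a rarefaction, with speeds of modulus between $1$ and
$\kappa$, and it dissipates $(\eta,\bq)$. The tangential part of $\by$ jumps
only at $\xi=0$, where $p$ and $\by{\cdot}\bn$ are continuous. The variable $E$
is determined on each side of $\xi=0$ by its conservation law.

The quantity $z:=E-\eta$ is constant in rarefactions. Across a shock of speed
$\sigma$, the entropy inequality gives
$-\sigma(z_{\rm right}-z_{\rm left})\ge0$. Hence $z\ge z_L$ for $\xi<0$ and
$z\ge z_R$ for $\xi>0$. Thus $A$ is invariant, and $\lmax(A)=\sup c=\kappa$.

\emph{Step 2: the data.} For $R>0$, set
$\lambda_R:=(\frac1R\int_0^Rc^2\diff v)^{1/2}\ge1$ and $\omega:=\lambda_RR$.
Note that $\lambda_R\to1$ as $R\to\infty$. Choose the following states on
$\partial A$:
\[
\U_i^n:=(R,\,0,\,e(R)),\qquad
\U_j^n:=(R,\,-2\omega\bn_{ij},\,e(R)+2\omega^2),\quad j\in\calI(i).
\]
Since $p(0)-p(R)=\lambda_R^2R$, the Rankine--Hugoniot conditions show that
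$\bw_{ij}$ consists of two shocks of speeds $\pm\lambda_R$, with $v=0$ and
$\by=-\omega\bn_{ij}$ between them. Both shocks are compressive. Hence
$\lambda_{ij}=\lambda_R$ and $\lmax(A)\le\kappa\lambda_{ij}$ for all $j$.

\emph{Step 3: the update.} Let $s:=\frac{\tau}{m_i}\sum_j\|\bc_{ij}\|
=1/(K\lambda_R)$ and $\theta:=2/K$, so that $2\omega s=\theta R$. From
\eqref{sum_c} and \eqref{scheme} we find
\[
v_i^{n+1}=R-\theta R,\qquad \by_i^{n+1}=0,\qquad
E_i^{n+1}=e(R)+\theta R\,p(R)+\theta\lambda_R^2R^2 .
\]
The data satisfy $E=\eta$, and $E$ has flux $\bq$, so
$E_i^{n+1}=\calS_i(\eta,\bq)$. Therefore $\U_i^{n+1}\in A$ and
\eqref{entropy_ineq} are both equivalent to $e(R-\theta R)\le E_i^{n+1}$. By
Taylor's formula this reads
\begin{equation}\label{taylor}
\int_0^\theta(\theta-t)\,c\big(R(1-t)\big)^2\diff t\le\theta\lambda_R^2 .
\end{equation}
By assumption $\theta>1+1/\kappa$. As $R\to\infty$, $c(R(1-t))$ tends to $1$
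for $t<1$ and to $\kappa$ for $t>1$. By dominated convergence, the left-hand
side of \eqref{taylor} minus its right-hand side tends to
\[
\tfrac12\theta^2+\tfrac12(\kappa^2-1)(\theta-1)^2-\theta
=\tfrac12\big(\kappa^2(\theta-1)^2-1\big)>0 .
\]
Thus \eqref{taylor} fails for large $R$.
\end{proof}

\begin{remark}[The factor $2$]
Letting $\kappa\to\infty$ shows that the constant in \eqref{old_CFL} cannot be
lowered if only the speeds $\lambda_{ij}$ are known. On a uniform mesh of the
line, extend the above data by constants to the left and to the right. The
additional edges have speeds at most $\lambda_R$. Hence even the customary
global condition $\tau\max_k\lambda_{k,k+1}\le\nu h$ is insufficient for
general systems as soon as $\nu>\frac12$.
\end{remark}

\begin{remark}[Averages do not suffice]\label{Rem:needed}
If the distinguished weak solutions are arbitrary, Corollary~\ref{Cor:CFL} is
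false for sets that only contain their averages. Let $m=d=1$ and
$A=\calA=[0,1]$. Let $f(u)=u$ on $A$, extended so that $f(-1)=f(\frac43)=1$.
Solve all Riemann problems by translation, except that for the data
$(\frac13,\frac23)$ we select the weak solution with states
$\frac13,-1,\frac43,\frac23$ and speeds $-\frac12,0,\frac12$ (and its mirror
image for $n=-1$). Its average over the fan is $\frac16\in A$, and
$\lmax(A)=1$. Yet on a uniform mesh with $\tau=h$, the consecutive values
$0,\frac13,\frac23$ give $\U_i^{n+1}=-\frac1{12}$.
\end{remark}

\subsection{Godunov and HLL fluxes}
The argument extends to the schemes
\begin{equation}\label{FV}
m_i\frac{\U_i^{n+1}-\U_i^n}{\tau}+2\sum_j\|\bc_{ij}\|F_{ij}(\mathrm{id},\bef)=0,
\end{equation}
where $F_{ij}(\mathrm{id},\bef)$ is obtained by applying componentwise one of
the following fluxes. For a pair $(\phi,\bg)$ that is dissipative along
$\bw_{ij}$, the function
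$G(\xi):=\bg(\bw_{ij}){\cdot}\bn_{ij}-\xi\phi(\bw_{ij})$ has one-sided limits,
and $G(0^+)\le G(0^-)$ by \eqref{dissipative}. The Godunov and HLL \cite{HLL}
fluxes are, respectively,
\[
F_{ij}(\phi,\bg):=\frac{G(0^-)+G(0^+)}{2},\qquad
F_{ij}(\phi,\bg):=\frac{b(g_L+a\phi_L)+a(g_R-b\phi_R)}{a+b}.
\]
Here $a=a_{ij}\ge0$ and $b=b_{ij}\ge0$ are such that $a+b>0$ and $[-a,b]$
contains the fan of $\bw_{ij}$. A finite volume scheme on polyhedral cells
$K_i$ with faces $\Gamma_{ij}$ corresponds to $m_i=|K_i|$ and
$\bc_{ij}=\frac12|\Gamma_{ij}|\bn_{ij}$. Condition \eqref{FV_CFL} below then
reads $\tau\sum_j\Lambda_{ij}|\Gamma_{ij}|\le2|K_i|$, which is twice what the
convex decomposition of \cite{PS} allows.

\begin{theorem}\label{Thm:FV}
Let $A$ be an invariant set containing $\U_i^n$ and $\U_j^n$ for all
$j\in\calI(i)$. Let $\Lambda_{ij}\ge\lmax(A,\bn_{ij})$ and, for the HLL flux,
$\Lambda_{ij}\ge\max(a_{ij},b_{ij})$. If
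\begin{equation}\label{FV_CFL}
\tau\sum_j\Lambda_{ij}\|\bc_{ij}\|\le m_i,
\end{equation}
then the update \eqref{FV} is in $A$, and every entropy pair on $A$ satisfies
\[
\frac{m_i}{\tau}\big(\eta(\U_i^{n+1})-\eta(\U_i^n)\big)
+2\sum_j\|\bc_{ij}\|F_{ij}(\eta,\bq)\le0 .
\]
\end{theorem}

\begin{proof}
Redefine $\calS_i(\phi,\bg):=\phi(\U_i^n)-\frac{2\tau}{m_i}\sum_j\|\bc_{ij}\|
F_{ij}(\phi,\bg)$. This map is linear and satisfies \eqref{S_affine}. The
proofs of Theorems~\ref{Thm:invariant} and~\ref{Thm:entropy} carry over once we
show that $\calS_i(\phi,\bg)\ge0$ for the pairs of Lemma~\ref{Lem:speed}. By
\eqref{sum_c} and \eqref{FV_CFL}, it suffices to prove on each edge that
\begin{equation}\label{half}
2F\le g_L+\Lambda\phi_L,\qquad
F:=F_{ij}(\phi,\bg),\quad\Lambda:=\Lambda_{ij},
\end{equation}
knowing that $\phi\ge0$ and $\bg{\cdot}\bn_{ij}\le\Lambda\phi$ on $A$.

For the Godunov flux, let $r:=\essinf_{\xi<0}\phi(\bw_{ij})$. The function
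$G(\xi)+r\xi$ is nonincreasing on $(-\infty,0)$, so
$F\le G(0^-)\le G(\xi)+r\xi$ for a.e.\ $\xi<0$. Letting $\xi\uparrow-\Lambda$
gives $F\le g_L+\Lambda(\phi_L-r)$. Letting $\xi$ run through a bounded
minimizing sequence, as in Lemma~\ref{Lem:fan}, gives $F\le\Lambda r$. The sum
of these two bounds is \eqref{half}.

For the HLL flux, set $X:=g_L+a\phi_L$ and $Y:=g_R-b\phi_R$, so that
$(a+b)F=bX+aY$, and let $r$ be as in Lemma~\ref{Lem:fan}. If $a\ge b$, we add
$(a-b)$ times \eqref{fan1} to $(a+b)$ times \eqref{fan2} and obtain
\[
2aY\le(a-b)X+(a+b)(\Lambda-a)r .
\]
If $a<b$, we use $X\le(\Lambda+a)\phi_L$ and $Y\le(\Lambda-b)\phi_L$ to obtain
\[
(b-a)X+2aY\le(a+b)(\Lambda-a)\phi_L .
\]
In both cases $2F\le X+(\Lambda-a)\phi_L$, which is \eqref{half}.
\end{proof}

\section{Illustrations}\label{Sec:illustrations}
We make the speeds $\Lambda_{ij}$ explicit for the two systems considered in
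\cite{GP}.

\subsection{p-system}
Consider $\partial_tv-\partial_xu=0$, $\partial_tu+\partial_xp(v)=0$, with
$p(v)=v^{-\gamma}$ and $\gamma>1$. Let
$z(v):=\int_v^\infty\sqrt{-p'(s)}\diff s$. Denote by $w^+$ the maximum of
$u+z(v)$ and by $w^-$ the minimum of $u-z(v)$ over the three nodes of the
stencil. The set $A:=\{u+z(v)\le w^+,\ u-z(v)\ge w^-\}$ is invariant
\cite{Hoff,Young}. On this set $v\ge v^0$, where $2z(v^0)=w^+-w^-$, so
$\lmax(A)\le\sqrt{-p'(v^0)}$. Since $\sum_j\|\bc_{ij}\|=1$ in one dimension,
Corollary~\ref{Cor:CFL}(i) applies on any mesh when
\[
\tau\sqrt{-p'(v^0)}\le m_i .
\]
If a vacuum forms in a Riemann problem, $v$ contains a positive Dirac mass at
$\xi=0$ \cite{Young}. Its contribution to the left-hand side of
\eqref{dissipative} is the mass times the slope of $\phi$ as $v\to\infty$, and
this slope is nonnegative when $\phi\ge0$ on $A$. For the nonnegative pairs
built from affine functions and the physical energy, \eqref{dissipative} thus
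holds for the function part of the solution. The proofs use nothing more.

\subsection{Euler equations}
Consider the Euler equations for $\U=(\rho,\rho\bv,E)$ with
$p=(\gamma-1)(E-\frac12\rho\|\bv\|^2)$ and $\gamma>1$, on the convex set
$\calA:=\{\rho>0,\ p>0\}$. Let $c:=\sqrt{\gamma p/\rho}$ be the sound speed and
let $\sigma:=p^{1/\gamma}/\rho$, which is an increasing function of the
specific entropy. For every convex nonincreasing function $\psi$ on
$(0,\infty)$, the pair
\begin{equation}\label{Harten}
\eta:=\rho\psi(\sigma),\qquad\bq:=\bv\eta
\end{equation}
is dissipative along Riemann solutions, because $\sigma$ does not decrease
along particle paths; see \cite{Harten,Tadmor86}. We use the maximum wave speed
of \cite[\S2.5]{GP}, which satisfies
\begin{equation}\label{Euler_speed}
\lmax(\bn,\U_L,\U_R)\ge\max(c_L-\bv_L{\cdot}\bn,\ \bv_R{\cdot}\bn+c_R).
\end{equation}
The sets $\{\sigma\ge\sigma_0\}$ carry unbounded wave speeds, so we use
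Lemma~\ref{Lem:node} directly.

Let $\U^*$ be the update \eqref{scheme} computed with
$\tau^*:=m_i/\sum_jd_{ij}$. We show below that $\U^*\in\calA$. Define
\[
P:=\max\Big(p(\U_i^n),\ p(\U^*)+\tfrac{\gamma-1}{2}\rho^*\|\bv^*-\bv_i^n\|^2\Big),
\qquad
c_P:=\Big(\frac{(2\gamma-1)p+(\gamma+1)P}{3\rho}\Big)^{\frac12}.
\]
Set $\Lambda_{ij}:=\infty$ if $\bw_{ij}$ contains a vacuum. Otherwise, let
$\Lambda_{ij}\ge0$ be any number such that
\begin{equation}\label{Euler_Lambda}
\bv{\cdot}\bn_{ij}+c_P\le\Lambda_{ij}\qquad\text{on }\calR_{ij}.
\end{equation}
These numbers do not depend on $\tau$.

\begin{theorem}\label{Thm:Euler}
Assume that $\U_i^n$ and $\U_j^n$, $j\in\calI(i)$, are in $\calA$ and that
\eqref{CFL} holds with the above $\Lambda_{ij}$. Then $\U_i^{n+1}\in\calA$, the
inequality \eqref{entropy_ineq} holds for all the pairs \eqref{Harten}, and
\[
\sigma(\U_i^{n+1})\ge\sigma_{\min}:=\min_{j\in\calI(i)\cup\{i\}}\sigma(\U_j^n).
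\]
\end{theorem}

\begin{proof}
\emph{Step 1: admissibility and pressure bound.} The first part of this step
is the splitting argument of \cite{ZS}. By \eqref{scheme}, $\U^*$ is a convex
combination of the states $\U_j^n-\bef(\U_j^n)\bn_{ij}/\lambda_{ij}$. Dropping
the indices and setting $\mu:=\lambda-\bv{\cdot}\bn$, we have $\mu\ge c$ by
\eqref{Euler_speed}, and
\[
\U-\frac{\bef(\U)\bn}{\lambda}=\frac{\mu}{\lambda}
\Big(\rho,\ \rho\bv-\frac{p\bn}{\mu},\ E-\frac{p\,\bv{\cdot}\bn}{\mu}\Big).
\]
The state in parentheses has internal energy
$\frac{p}{\gamma-1}-\frac{p^2}{2\rho\mu^2}\ge\frac{p}{\gamma-1}-\frac{p}{2\gamma}>0$.
Hence $\U^*\in\calA$. Since \eqref{CFL} implies $\tau\le\tau^*$, the state
$\V:=\U_i^{n+1}$ lies on the segment $[\U_i^n,\U^*]\subset\calA$. The function
$p+\frac{\gamma-1}{2}\rho\|\bv-\bv_i^n\|^2$ is linear in $\U$ and dominates
$p$. Therefore $p_\V\le P$.

If some $\bw_{ij}$ contains a vacuum, then $\beta=2$, and \eqref{entropy_ineq}
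is the known inequality under \eqref{old_CFL}; see \cite[\S4.2]{GP}. In
Steps~2 and~3 we assume that there is no vacuum.

\emph{Step 2: one relative entropy.} Let
$\chi:=\frac{\gamma}{\gamma-1}p_\V^{1-1/\gamma}$ and
\begin{align*}
\phi_0&:=E-\bv_\V{\cdot}\rho\bv+\tfrac12\|\bv_\V\|^2\rho+p_\V-\chi p^{1/\gamma},\\
\bg_0&:=\bv\phi_0+(p-p_\V)(\bv-\bv_\V).
\end{align*}
This pair differs from $-\chi(p^{1/\gamma},\bv p^{1/\gamma})$ by an affine
pair. Moreover $\phi_0=\frac12\rho\|\bv-\bv_\V\|^2+\Pi$, where
\[
\Pi:=p\,H(p_\V/p),\qquad H(x):=x+\frac{1-\gamma x^{1-1/\gamma}}{\gamma-1}.
\]
Set $k:=\frac{\gamma+1}{3\gamma}\in(0,1)$. We have $H(1)=H'(1)=0$, and
Bernoulli's inequality $x^k\le1+k(x-1)$ gives, for all $x>0$,
\[
\gamma H''(x)=x^{-3k}\ge(1+k(x-1))^{-3}
=\frac{\mathrm d^2}{\mathrm dx^2}\,\frac{(x-1)^2}{2(1+k(x-1))}.
\]
Integrating twice from $1$, we get $2\gamma(1+k(x-1))H(x)\ge(x-1)^2$. Hence
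$\Pi\ge0$ and
\[
(p-p_\V)^2\le2\Pi\Big(\gamma p+\tfrac{\gamma+1}{3}(p_\V-p)\Big)
\le2\Pi\rho\,c_P^2 .
\]
It follows that
$|p-p_\V|\,\|\bv-\bv_\V\|\le c_P\sqrt{2\Pi\rho}\,\|\bv-\bv_\V\|\le c_P\phi_0$.
Thus, for every unit vector $\bn$,
\begin{equation}\label{Euler_flux}
\bg_0{\cdot}\bn\le(\bv{\cdot}\bn+c_P)\phi_0\qquad\text{on }\calA .
\end{equation}

\emph{Step 3: all entropies.} Given $\psi$, let $-b\le0$ be a subgradient of
$\psi$ at $\sigma_\V$. Define
\[
\phi_1:=\rho\big(\psi(\sigma)-\psi(\sigma_\V)+b(\sigma-\sigma_\V)\big)\ge0,
\qquad
(\phi,\bg):=(\phi_1,\bv\phi_1)+\frac{b}{\chi}(\phi_0,\bg_0).
\]
The terms $b\rho\sigma=bp^{1/\gamma}$ cancel, so $(\phi,\bg)$ differs from
$(\eta,\bq)$ by an affine pair and is dissipative. We have $\phi\ge0$ and
$\phi(\V)=0$. By \eqref{Euler_Lambda} and \eqref{Euler_flux},
$\bg{\cdot}\bn_{ij}\le\Lambda_{ij}\phi$ on $\calR_{ij}$. Lemma~\ref{Lem:node}
and \eqref{S_affine} give
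$0\le\calS_i(\phi,\bg)=\calS_i(\eta,\bq)-\eta(\V)$, which is
\eqref{entropy_ineq}.

\emph{Step 4: minimum principle.} Take
$\psi(\sigma)=\max(\sigma_{\min}-\sigma,0)$. Then $\eta$ and $\bq$ vanish on the
stencil, and \eqref{entropy_ineq} gives $\eta(\V)\le0$.
\end{proof}

\begin{remark}[Evaluation]
Across a rarefaction, $\bv{\cdot}\bn$ is monotone and $c_P^2$ is a convex
function of $\log\rho$. Condition \eqref{Euler_Lambda} therefore holds with
$\Lambda_{ij}=(\max\bv{\cdot}\bn_{ij}+\max c_P)_+$, the maxima being taken over
the four constant states of $\bw_{ij}$. Suppose that the stencil lies within
$\epsilon$ of a fixed state of $\calA$. Then $P=p(\U_i^n)+O(\epsilon)$ and
$c_P=c+O(\epsilon)$, and \eqref{Euler_speed} gives
$\Lambda_{ij}\le(1+O(\epsilon))\lambda_{ij}$. The admissible time step is then
$(1-O(\epsilon))\,m_i/\sum_jd_{ij}$. This is asymptotically twice that of
\eqref{old_CFL}, and Proposition~\ref{Prop:necessary} shows that it is
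asymptotically optimal.
\end{remark}

\section{Concluding remarks}
The first-order method of \cite{GP} preserves invariant sets and satisfies all
the discrete entropy inequalities under the conditions \eqref{new_CFL}. For
general systems, the constant $2\kappa/(1+\kappa)$ is the best possible on
every mesh. Since the method is unchanged, the larger forward Euler step
carries over to strong stability preserving Runge--Kutta methods, provided
\eqref{CFL} holds at every stage. Our optimality statements concern the class
of all systems, and individual systems at nearly constant data. We do not claim
that \eqref{CFL} is necessary for a given system with large jumps. In
particular, the best constant for the Euler equations near strong shocks is not
determined here.

\end{document}
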